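\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Val}{\mathbf{Val}}
\newcommand{\aVal}{\mathbf{aVal}}
\newcommand{\cVal}{\mathbf{cVal}}
\newcommand{\reg}{\mathbf{reg}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\Succ}{\mathbf{succ}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\coNP}{\textsf{coNP}}
\newcommand{\PTIME}{\textsf{PTIME}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}

\title{Minimizing Regret in Discounted-Sum Games:\\
Tight Bounds against Positional Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
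We determine the complexity of regret minimization in discounted-sum games when
the environment (Adam) uses a positional strategy unknown to the controller
(Eve). Hunter, P\'erez and Raskin placed the problem between \coNP{} and
\PSPACE{} for a fixed discount factor, and in \EXPSPACE{} in general. We show
that it is \coNP-complete for the threshold $0$ and \PSPACE-complete for every
positive threshold. The lower bounds hold for every fixed discount factor, and
the upper bounds hold when the discount factor is given in binary. We also show
that synthesis is easier than decision: one strategy, whose moves are computable
in polynomial time, is regret-free in every game that has a regret-free strategy.
\end{abstract}

\section{Introduction}

In a discounted-sum game, Eve and Adam move a token along the edges of a weighted
graph, and Eve collects the weight of the $i$-th edge multiplied by $\lambda^i$.
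If Adam is an unknown environment and not an enemy, her worst-case payoff says
little about the quality of her strategy. One can instead measure
\emph{regret}~\cite{bell82}: how much more she could have collected had she known
Adam's strategy from the start.

Regret depends on which strategies Adam may use. A positional strategy models an
environment that is fixed but initially unknown, such as a road map on which each
junction is explored only on arrival. Eve then learns as she plays, and her
choices determine what she learns. Two examples show the difficulties this
creates. In both, $\top$ and $\bot$ are sinks with a loop of weight $0$, and
unspecified weights are $0$.

\begin{example}[Breaking ties]\label{ex:ties}
Let $\lambda=\frac12$. At a vertex $x$, Adam moves to $\top$ with weight $1$ or
to $\bot$. At a vertex $y$, Eve moves to $x$ with weight $-\frac14$ or to $\bot$.
From the initial vertex she either moves to $y$ or takes a path of three edges to
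$x$. Knowing Adam's strategy, she would be indifferent: both routes are worth
$\frac18$ if he chooses $\top$ and $0$ otherwise. Yet only the long route avoids
regret, because at $y$ she has to guess. So it is not enough to play moves that
are optimal in every environment.
\end{example}

\begin{example}[Waiting]\label{ex:wait}
At the initial vertex Eve may loop or move to $x$. There Adam moves to $\top$
with weight $1$ or to $\bot$ with weight $-1$. If she loops $t$ times and then
leaves, her regret is $\lambda\max\{1-\lambda^t,\lambda^t\}$. If she never
leaves, it is $\lambda$. She should therefore wait until
$\lambda^t\approx\frac12$, which can take exponentially long in the bit size of
$\lambda$.
\end{example}

\subparagraph{Previous works.}
Hunter, P\'erez and Raskin~\cite{hpr16} studied the \emph{regret threshold
problem} for discounted sums, and its special case with threshold $0$, the
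\emph{regret-free problem}. For fixed $\lambda$ they proved that the threshold
problem is in \NP{} against all strategies of Adam. Against positional strategies
they proved that both problems are \coNP-hard and in \PSPACE. When $\lambda$ is
part of the input, the appendix of their full version shows that the threshold
problem against positional strategies is \PSPACE-hard and in \EXPSPACE. That
hardness proof uses a discount factor that tends to $1$ with the size of the
instance.

Cadilhac, P\'erez and van den Bogaard~\cite{cpb19} later gave a \PSPACE{}
algorithm against all strategies with $\lambda$ in binary. To our knowledge, the
bounds for positional strategies have not been improved since~\cite{hpr16}.

\subparagraph{Contributions.}
We close these gaps, for every threshold and every rational discount factor; see
Table~\ref{tab:sum}. There are three new ingredients.

First, suppose that Eve treats each vertex of Adam that she has not yet explored
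as a fair die, solves the resulting Markov decision process, and solves it again
after each discovery. We prove that this strategy is regret-free whenever any
strategy is. In Example~\ref{ex:ties} it values the long route at $\frac1{16}$
and the short one at $0$. The regret-free problem thus reduces to checking one
strategy, which brings it from \PSPACE{} down to \coNP.

Second, we reduce quantified Boolean formulas to the threshold problem for an
arbitrary fixed $\lambda$. The arena is acyclic apart from two sinks, and it has
weights $0$ and $1$ only, up to a common scaling.

Third, we compress the exponentially long plays of Example~\ref{ex:wait} into a
game with linearly many rounds. This replaces \EXPSPACE{} by \PSPACE.

For contrast, we also record an elementary fact: for fixed $\lambda$ the
threshold problem is in \PTIME{} against any class of strategies that allows Adam
a certain polynomial amount of memory, including the class of all strategies. We
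do not settle the complexity against all strategies with $\lambda$ in binary.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Against positional strategies & Known~\cite{hpr16} & This paper\\
\hline\hline
regret-free, $\lambda$ fixed & \coNP-hard, in \PSPACE & \coNP-complete\\
regret-free, $\lambda$ in binary & \coNP-hard, in \EXPSPACE & \coNP-complete\\
\hline
regret threshold, $\lambda$ fixed & \coNP-hard, in \PSPACE & \PSPACE-complete\\
regret threshold, $\lambda$ in binary & \PSPACE-hard, in \EXPSPACE & \PSPACE-complete\\
\hline
\end{tabular}
\caption{Earlier bounds and the bounds of Theorem~\ref{thm:main}.}\label{tab:sum}
\end{table}

\subparagraph{Other related works.}
Regret against positional strategies was introduced in~\cite{hpr17} for other
payoff functions. It is a relative of the Canadian traveller problem of
Papadimitriou and Yannakakis~\cite{py91}. Engelen et al.~\cite{ejps26} study the
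regret of given policies in robust Markov decision processes, and prove that
certifying it is \coNP-hard. The paper~\cite{hpr16} also treats word strategies
of Adam, which we do not consider. For these, Boker and Lehtinen~\cite{bl23}
placed the regret-free problem in $\NP\cap\coNP$, correcting a hardness claim.

We borrow several ideas. From~\cite{hpr16} come the arena that records what Eve
has learnt, and the observation that late in the play only the environments with
the highest best response matter. Letting Eve block clauses by visiting their
literals is an idea from~\cite{hpr17,hpr16}. Handling the values of exponentially
long paths through succinct arithmetic follows~\cite{cpb19}.

\subparagraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:any} briefly treats
adversaries with memory. Section~\ref{sec:pos} contains the main results. Three
proofs are deferred to the appendices.

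\section{Preliminaries}\label{sec:prelim}

A \emph{weighted arena} $G=(V,V_\exists,E,w,v_I)$ consists of a finite directed
graph $(V,E)$, a set $V_\exists\subseteq V$ of vertices of Eve, weights
$w:E\to\mathbb{Q}$ written in binary, and an initial vertex $v_I$. Adam owns
$V_\forall=V\setminus V_\exists$. The set $\Succ(u)$ of successors of $u$ is
never empty, and vertices with a single successor belong to Adam. Put $n=|V|$.
The \emph{length} $|\rho|$ of a path is its number of edges, and a \emph{play} is
an infinite path.

A \emph{strategy} assigns a successor to each finite path ending in a vertex of
its player. It has \emph{memory $m$} if it is implemented by a machine with $m$
states, which is updated along each edge and which chooses the successor from its
state and the current vertex. It is \emph{positional} if $m=1$.

\subparagraph{Discounted-sum.}
Let $\lambda\in(0,1)$ be rational. A finite or infinite path $\rho=u_0u_1\dots$
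has value $\Val(\rho)=\sum_{i<|\rho|}\lambda^i w(u_i,u_{i+1})$. Let $W\ge1$ bound
the absolute values of the weights and put $M=W/(1-\lambda)$, so that
$|\Val(\rho)|\le M$. For strategies $\sigma$ of Eve and $\tau$ of Adam,
$\Val^v(\sigma,\tau)$ is the value of the play they produce from $v$. We drop $v$
when it is $v_I$.

\subparagraph{Antagonistic and co-operative values.}
These are $\aVal^v=\sup_\sigma\inf_\tau\Val^v(\sigma,\tau)$ and
$\cVal^v=\sup_\sigma\sup_\tau\Val^v(\sigma,\tau)$. In both cases the players have
positional strategies that are optimal from all vertices at once, and $\aVal$ is
computable in polynomial time for fixed $\lambda$~\cite{zp96}. The optimality
equations of a finite discounted Markov decision process have a unique solution,
which is given by a linear program~\cite[Chapter~6]{puterman94}. That solution,
and in particular $\cVal$, is thus computable in polynomial time even with
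$\lambda$ in binary.

\subparagraph{Regret.}
For a class $\Sigma$ of strategies of Adam, let
\[
\reg_\Sigma^\sigma(G)=\sup_{\tau\in\Sigma}
 \Bigl(\sup_{\sigma'}\Val(\sigma',\tau)-\Val(\sigma,\tau)\Bigr),
\qquad
\Reg_\Sigma(G)=\inf_\sigma\reg_\Sigma^\sigma(G).
\]
The strategy $\sigma$ is \emph{regret-free} if $\reg^\sigma_\Sigma(G)=0$. We use
the subscript $1$ for the class of positional strategies. Eve's strategies form a
compact product of finite sets, on which $\reg_1^\sigma(G)$ is continuous. Hence
the infimum $\Reg_1(G)$ is attained. Throughout, $\lhd$ stands for either $<$ or
$\le$.

\section{Regret against strategies of Adam with memory}\label{sec:any}

With enough memory, Adam can tell Eve's actual play from an alternative one. He
then hinders the first and helps the second, and a backward induction decides the
threshold problem.

\begin{proposition}\label{pro:memory}
Let $r>0$, and let $K$ be the least natural number with $2M\lambda^K<r$. Let
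$\Sigma$ be any class of strategies of Adam that contains all those with memory
$K+2$. Whether $\Reg_\Sigma(G)\lhd r$ holds does not depend on $\Sigma$, and for
fixed $\lambda$ it can be decided in polynomial time.
\end{proposition}

The proof is in Appendix~\ref{app:any}. The next section shows that the
conclusion fails for an adversary without memory, unless $\PTIME=\PSPACE$.

\section{Regret against positional strategies of Adam}\label{sec:pos}

Our main result is the following.

\begin{theorem}\label{thm:main}
Deciding whether $\Reg_1(G)=0$ is \coNP-complete. For $r>0$, deciding whether
$\Reg_1(G)\lhd r$ is \PSPACE-complete. The upper bounds hold when $\lambda$ and
$r$ are part of the input, in binary. The lower bounds hold for every fixed
rational $\lambda\in(0,1)$ and every fixed rational $r>0$.
\end{theorem}

We first describe what Eve knows. A \emph{partial strategy} $\kappa$ assigns a
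successor to each vertex of a set $\dom\kappa\subseteq V_\forall$. The remaining
vertices of Adam are \emph{unexplored}. A \emph{completion} of $\kappa$ is a
positional strategy $\tau\supseteq\kappa$. We write $\kappa[z\mapsto z']$ for
$\kappa$ with its value at $z$ set to $z'$. The \emph{knowledge} of a finite path
consistent with a positional strategy is the partial strategy formed by Adam's
moves on that path.

A \emph{$\kappa$-path} is a finite or infinite path in which every edge leaving a
vertex $u$ of Adam has $u\in\dom\kappa$ and leads to $\kappa(u)$. It is
\emph{maximal} if it is infinite or ends in an unexplored vertex.

Let $X_\kappa:V\to\mathbb{Q}$ be the unique solution of
\begin{equation}\label{eq:bellman}
X_\kappa(u)=
\begin{cases}
\max_{v\in\Succ(u)}\bigl(w(u,v)+\lambda X_\kappa(v)\bigr)&\text{if }u\in V_\exists,\\[2pt]
w(u,\kappa(u))+\lambda X_\kappa(\kappa(u))&\text{if }u\in\dom\kappa,\\[2pt]
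\frac1{|\Succ(u)|}\sum_{v\in\Succ(u)}\bigl(w(u,v)+\lambda X_\kappa(v)\bigr)&\text{otherwise.}
\end{cases}
\end{equation}
These are the optimality equations of a Markov decision process, so $X_\kappa$ is
computable in polynomial time. For a positional strategy $\tau$, the number
$X_\tau(v)$ is the value of Eve's best response from $v$. Thus
\[
\reg_1^\sigma(G)=\max_\tau\bigl(X_\tau(v_I)-\Val(\sigma,\tau)\bigr).
\]
An edge $(u,v)$ is \emph{$\kappa$-tight} if
$X_\kappa(u)=w(u,v)+\lambda X_\kappa(v)$.

\subsection*{Deciding 0-regret}

Define a strategy $\sigma^*$ as follows. After a path with knowledge $\kappa$,
Eve takes the first $\kappa$-tight edge from the current vertex, in some fixed
order. On paths consistent with no positional strategy she takes the first edge.

\begin{theorem}\label{thm:synthesis}
Each move of $\sigma^*$ is computable in polynomial time from $G$, $\lambda$ and
the current path. If Eve has a regret-free strategy against positional
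strategies, then $\sigma^*$ is regret-free against them.
\end{theorem}

It is a standard observation that a strategy optimal in every environment is also
optimal on average over environments. That does not prove the theorem, because
\eqref{eq:bellman} is not an average over positional strategies. It throws a new
die at each visit of an unexplored vertex, and so credits Eve with second chances
that she does not have. We show that this error never misleads her when zero
regret is possible.

For $X:V\to\mathbb{Q}$, put $\rho[X]=\Val(\rho)+\lambda^{|\rho|}X(u)$ if $\rho$
is a finite path ending in $u$, and $\rho[X]=\Val(\rho)$ if $\rho$ is infinite.

\begin{lemma}\label{lem:telescope}
Let $\rho$ be a $\kappa$-path from $v$ and let $\mu\supseteq\kappa$. Then
$\rho[X_\mu]\le X_\mu(v)$, with equality if and only if all edges of $\rho$ are
$\mu$-tight.
\end{lemma}
\begin{proof}
For $\rho=u_0u_1\dots$ we have
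\[
X_\mu(v)-\rho[X_\mu]=\sum_{i<|\rho|}\lambda^i
\bigl(X_\mu(u_i)-w(u_i,u_{i+1})-\lambda X_\mu(u_{i+1})\bigr),
\]
and each term is non-negative by~\eqref{eq:bellman}.
\end{proof}

The next lemma is where discounting is used. A change at one vertex is felt most
strongly at that vertex.

\begin{lemma}\label{lem:perturb}
Let $z\in V_\forall$.
\begin{enumerate}
\item[(i)] Suppose that the partial strategies $\mu,\mu'$ differ only at $z$,
where one of them may be undefined. Then $\Delta=X_{\mu'}-X_\mu$ satisfies
$|\Delta(u)|\le\lambda|\Delta(z)|$ for all $u\ne z$.
\item[(ii)] If $z\notin\dom\kappa$, then the numbers
$X_{\kappa[z\mapsto z']}(z)-X_\kappa(z)$, for $z'\in\Succ(z)$, are all zero or
include both a positive and a negative one.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $m=\max_u|\Delta(u)|$. At $u\ne z$, both $X_\mu$ and $X_{\mu'}$ satisfy
the same equation, so $|\Delta(u)|\le\lambda m$. It follows that $m=|\Delta(z)|$.

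(ii) Fix $z'$ and let $\Delta=X_{\kappa[z\mapsto z']}-X_\kappa$. The equation of
$X_{\kappa[z\mapsto z']}$ at $z$ gives
\[
w(z,z')+\lambda X_\kappa(z')-X_\kappa(z)=\Delta(z)-\lambda\Delta(z').
\]
By (i) we have $|\Delta(z')|\le|\Delta(z)|$, so the right-hand side has the sign
of $\Delta(z)$. By~\eqref{eq:bellman}, the left-hand sides sum to zero over
$z'\in\Succ(z)$.
\end{proof}

Call a vertex $v$ \emph{$\kappa$-winning} if some strategy $\sigma$ has
$\Val^v(\sigma,\tau)=X_\tau(v)$ for all completions $\tau$ of $\kappa$. A
regret-free strategy exists exactly when $v_I$ is $\emptyset$-winning. We call a
$\kappa$-path
\begin{itemize}
\item \emph{$\kappa$-greedy} if all its edges are $\kappa$-tight;
\item \emph{$\kappa$-safe} if all its edges are $\tau$-tight for every completion
$\tau$ of $\kappa$, and its last vertex, if it has one, is $\kappa$-winning.
\end{itemize}
The following routine facts are proved in Appendix~\ref{app:safe}.

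\begin{lemma}\label{lem:safe}
\begin{enumerate}
\item[(i)] If $\mu\supseteq\kappa$, then $\kappa$-winning vertices are
$\mu$-winning and $\kappa$-safe paths are $\mu$-safe.
\item[(ii)] An unexplored vertex $z$ that is $\kappa[z\mapsto z']$-winning for
all $z'\in\Succ(z)$ is $\kappa$-winning.
\item[(iii)] From every $\kappa$-winning vertex there is a maximal $\kappa$-path
that is $\kappa$-safe. Every $\kappa$-safe path extends to such a path, and all
its prefixes are $\kappa$-safe.
\end{enumerate}
\end{lemma}

We can now prove the central lemma.

\begin{lemma}\label{lem:key}
If $v$ is $\kappa$-winning, then a $\kappa$-path from $v$ is $\kappa$-greedy if
and only if it is $\kappa$-safe.
\end{lemma}
\begin{proof}
We use induction on the number of unexplored vertices. Paths of both kinds exist
from $v$, are closed under prefixes, and extend to maximal $\kappa$-paths of the
same kind. For greedy paths this follows from~\eqref{eq:bellman}, and for safe
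paths from Lemma~\ref{lem:safe}(iii). It therefore suffices to take maximal
$\kappa$-paths $\rho$ and $\gamma$ from $v$, with $\rho$ safe and $\gamma$
greedy, and to prove that $\rho$ is greedy and $\gamma$ is safe.

For $\mu\supseteq\kappa$ put $D(\mu)=\rho[X_\mu]-\gamma[X_\mu]$. By
Lemma~\ref{lem:telescope}:
\begin{itemize}
\item $D(\kappa)\le0$, with equality if and only if $\rho$ is $\kappa$-greedy;
\item if $\rho$ is $\mu$-greedy, then $D(\mu)\ge0$, with equality if and only if
$\gamma$ is $\mu$-greedy. This applies to every completion of $\kappa$.
\end{itemize}
If both paths are infinite, then $D$ is constant, hence zero, and we are done.
This covers the base case.

Otherwise let $s=|\rho|$ and $t=|\gamma|$. Let $x$ and $y$ be the last vertices
of $\rho$ and $\gamma$, where they exist. Put $z=x$ if $s\le t$, and $z=y$ if
$t<s$. The vertex $z$ is unexplored.

\emph{Step 1: a change at $z$ determines the sign of the change in $D$.}
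We claim that there is $\varepsilon\in\{-1,0,1\}$ such that, for all
$\mu,\mu'\supseteq\kappa$ that differ only at $z$,
\begin{equation}\label{eq:sign}
\sgn\bigl(D(\mu')-D(\mu)\bigr)=\varepsilon\cdot\sgn\bigl(X_{\mu'}(z)-X_\mu(z)\bigr),
\end{equation}
and that $\varepsilon\ne0$ unless $x$ and $y$ both exist and are equal. Indeed,
with $\Delta=X_{\mu'}-X_\mu$,
\[
D(\mu')-D(\mu)=\lambda^s\Delta(x)-\lambda^t\Delta(y),
\]
where the term of an infinite path is omitted. If $x=y$, take
$\varepsilon=\sgn(\lambda^s-\lambda^t)$. In all other cases the term of $z$ has
absolute value $\lambda^{\min\{s,t\}}|\Delta(z)|$. By Lemma~\ref{lem:perturb}(i),
the other term is at most $\lambda$ times as large in absolute value. So we take
$\varepsilon=1$ if $z=x$, and $\varepsilon=-1$ if $z=y$.

\emph{Step 2: $D$ vanishes.}
For $z'\in\Succ(z)$ write $\kappa_{z'}=\kappa[z\mapsto z']$. By
Lemma~\ref{lem:safe}(i), the vertex $v$ is $\kappa_{z'}$-winning and $\rho$ is
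$\kappa_{z'}$-safe. By induction $\rho$ is $\kappa_{z'}$-greedy. Hence
\[
D(\kappa_{z'})\ge0\ge D(\kappa)\qquad\text{for all }z'\in\Succ(z).
\]
By~\eqref{eq:sign} and Lemma~\ref{lem:perturb}(ii), the differences
$D(\kappa_{z'})-D(\kappa)$ are all zero or take both signs. None is negative, so
$D(\kappa_{z'})=D(\kappa)=0$ for all $z'$.

It follows that $\rho$ is $\kappa$-greedy, as required. It also follows that
$\gamma$ is $\kappa_{z'}$-greedy, and so $\kappa_{z'}$-safe by induction, for
every $z'$. Each completion $\tau$ of $\kappa$ completes some $\kappa_{z'}$.
Therefore all edges of $\gamma$ are $\tau$-tight, and $D(\tau)=0$. If $\gamma$ is
infinite, the proof is complete.

\emph{Step 3: $y$ is $\kappa$-winning.}
By Step 2, $y$ is $\kappa_{z'}$-winning for every $z'$. If $z=y$, we conclude by
Lemma~\ref{lem:safe}(ii).

Suppose then that $z=x\ne y$, so that $\varepsilon\ne0$. Since $D$ vanishes on
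all completions $\tau$ of $\kappa$, equation~\eqref{eq:sign} shows that altering
$\tau$ at $x$ does not alter $X_\tau(x)$. By Lemma~\ref{lem:perturb}(i), it does
not alter $X_\tau$ at any vertex.

Fix $x'\in\Succ(x)$. Let $\sigma_1$ witness that $y$ is
$\kappa[x\mapsto x']$-winning. Let $\sigma_2$ witness that $x$ is
$\kappa$-winning, which holds because $\rho$ is safe. From $y$, let Eve follow
$\sigma_1$ until the first visit to $x$, if there is one, and start $\sigma_2$
there.

Consider a completion $\tau$ of $\kappa$, and put $\tau'=\tau[x\mapsto x']$. Up
to the first visit to $x$, the play against $\tau$ coincides with the play of
$\sigma_1$ against $\tau'$. These edges are $\tau'$-tight by
Lemma~\ref{lem:telescope}, and so $\tau$-tight because $X_\tau=X_{\tau'}$. The
later edges are $\tau$-tight by the choice of $\sigma_2$. Thus the play has value
$X_\tau(y)$, and $y$ is $\kappa$-winning.
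\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:synthesis}]
A move of $\sigma^*$ requires one linear program. Now assume that $v_I$ is
$\emptyset$-winning, and fix a positional strategy $\tau$. Let $v_0v_1\dots$ be
the play of $\sigma^*$ against $\tau$, and let $\kappa_i\subseteq\tau$ be the
knowledge of $v_0\dots v_i$. We show by induction that $v_i$ is
$\kappa_i$-winning.

If this holds for $i$, then $v_i$ is also $\kappa_{i+1}$-winning. The one-edge
path $v_iv_{i+1}$ is $\kappa_{i+1}$-greedy. For $v_i\in V_\exists$ this is the
definition of $\sigma^*$, since $\kappa_{i+1}=\kappa_i$. For $v_i\in V_\forall$
it holds because $\kappa_{i+1}(v_i)=v_{i+1}$. By Lemma~\ref{lem:key} the path is
$\kappa_{i+1}$-safe. So $v_{i+1}$ is $\kappa_{i+1}$-winning, and moreover the
edge is $\tau$-tight.

All edges of the play are thus $\tau$-tight, and
$\Val(\sigma^*,\tau)=X_\tau(v_I)$.
\end{proof}

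\begin{proposition}\label{pro:conp}
Deciding whether $\Reg_1(G)=0$ is in \coNP, with $\lambda$ in binary.
\end{proposition}
\begin{proof}
The infimum defining $\Reg_1(G)$ is attained. So by Theorem~\ref{thm:synthesis},
$\Reg_1(G)>0$ if and only if $\Val(\sigma^*,\tau)<X_\tau(v_I)$ for some
positional $\tau$. Guess $\tau$. The moves of $\sigma^*$ depend only on the
current vertex and knowledge, and the knowledge takes at most $n+1$ values along
a play. Hence a pair of vertex and knowledge repeats within $n(n+1)$ steps, and
the play is periodic from there. We compute this lasso, its value, and
$X_\tau(v_I)$ in polynomial time.
\end{proof}

\subsection*{Deciding r-regret}

Write $f(\tau)=X_\tau(v_I)$, and let $F(\kappa)$ be the maximum of $f(\tau)$ over
the completions $\tau$ of $\kappa$. This is the co-operative value of $v_I$ once
the edges contradicting $\kappa$ are deleted, so it is computable in polynomial
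time.

Let $\lambda=p/q$, and let $b$ be the least common denominator of the weights.
Each $f(\tau)$ is the value of a lasso with a stem of $k$ edges and a cycle of
$\ell$ edges, where $k+\ell\le n$. Its denominator therefore divides
$bq^k(q^\ell-p^\ell)\le bq^n$. So distinct values of $f$ differ by at least
$\delta=(bq^n)^{-2}$. Put
\[
N=q\,\lceil\log_2(2M/\delta)\rceil,\qquad L=N+n.
\]
These numbers have polynomially many bits. Since
$\lambda^q\le(1-1/q)^q<\frac12$, we have $2M\lambda^N<\delta$.

In a play against a positional strategy, at most $n$ steps leave a vertex that
was unexplored until then. Removing these steps cuts the play into
\emph{segments}. Each segment is a maximal $\kappa$-path for the knowledge
$\kappa$ at its start, and only the last one is infinite.

\begin{lemma}\label{lem:segments}
Eve has a strategy $\sigma$ with $\reg_1^\sigma(G)=\Reg_1(G)$ under which every
finite segment has length at most $L$.
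\end{lemma}

The proof is in Appendix~\ref{app:segments}. Segments can be exponentially long,
but Eve alone makes choices in them. So she only needs to announce their
endpoints and lengths.

This leads to a finite game $H$. Its positions are pairs $(v,\kappa)$, starting
from $(v_I,\emptyset)$. At $(v,\kappa)$ Eve has two kinds of moves.
\begin{itemize}
\item She may \emph{stop}, if there is an infinite $\kappa$-path from $v$.
\item She may name an unexplored vertex $x$ and a number $\ell\le L$ such that
some $\kappa$-path of length $\ell$ leads from $v$ to $x$. Adam then names
$x'\in\Succ(x)$, and the game continues from $(x',\kappa[x\mapsto x'])$.
\end{itemize}
Eve always has a move, because there is a maximal $\kappa$-path from $v$, and if
there is a finite one then there is one of length less than $n$. She stops after
at most $n$ rounds.

Each outcome of $H$ describes a play $\pi$ of $G$. For a move $(x,\ell)$, take a
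$\kappa$-path of largest value among those of length $\ell$ from $v$ to $x$,
followed by the edge $(x,x')$. For the final move, take an infinite $\kappa$-path
of largest value. The \emph{cost} of the outcome is $F(\kappa)-\Val(\pi)$, where
$\kappa$ is the final knowledge. Eve minimizes the cost and Adam maximizes it.

\begin{lemma}\label{lem:finite}
The value of $H$ is $\Reg_1(G)$.
\end{lemma}
\begin{proof}
A strategy of Eve in $H$ yields a strategy $\sigma$ in $G$, which follows the
paths just described. Against a positional $\tau$, its play is described by an
outcome whose final knowledge $\kappa$ is contained in $\tau$. Hence
$f(\tau)-\Val(\sigma,\tau)$ is at most the cost of that outcome. So $\Reg_1(G)$
is at most the value of $H$.

Conversely, take $\sigma$ from Lemma~\ref{lem:segments}. In $H$, let Eve simulate
$\sigma$. She announces the endpoint and length of each finite segment, and stops
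at the infinite one. Consider a resulting outcome, with play $\pi$ and final
knowledge $\kappa$. Choose a completion $\tau$ with $f(\tau)=F(\kappa)$. The play
of $\sigma$ against $\tau$ is the simulated play. Its segments have the same
endpoints and lengths as those of $\pi$, so $\Val(\sigma,\tau)\le\Val(\pi)$. The
cost is therefore at most $f(\tau)-\Val(\sigma,\tau)\le\Reg_1(G)$.
\end{proof}

Costs may have exponentially many bits. We use the theorem of Allender et
al.~\cite{abkm09} that the following problem, PosSLP, lies in the counting
hierarchy and hence in \PSPACE: given a straight-line program over
$0,1,+,-,\times$, decide whether the integer it computes is positive.

\begin{proposition}\label{pro:pspace}
Deciding whether $\Reg_1(G)\lhd r$ is in \PSPACE, with $\lambda$ and $r$ in
binary.
\end{proposition}
\begin{proof}
The game $H$ has at most $n+1$ rounds, and each move has polynomially many bits.
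The legality of a move is checked by Boolean matrix powering. By
Lemma~\ref{lem:finite} and a depth-first search of $H$, it suffices to compare
the cost of one given outcome with $r$ in polynomial space.

For a given $\kappa$, let $B_\ell(u,v)$ be the largest value of a $\kappa$-path
of length $\ell$ from $u$ to $v$, or $-\infty$ if there is none. Then
\[
B_{\ell+\ell'}(u,v)=\max_{u'\in V}\bigl(B_\ell(u,u')+\lambda^\ell B_{\ell'}(u',v)\bigr).
\]
Repeated doubling computes $B_\ell$ and $\lambda^\ell$ for any $\ell\le L$ with
$O(n^3\log L)$ arithmetic operations and comparisons. The value of the last
segment is that of a one-player game on the vertices from which an infinite
$\kappa$-path starts. It is computable in polynomial time, as is $F(\kappa)$.

So the cost is obtained with polynomially many arithmetic operations and
comparisons. We keep each number as a numerator and a positive denominator, both
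given by straight-line programs. These programs have polynomial size, and every
comparison, including the last one with $r$, takes at most two queries to PosSLP.
\end{proof}

\subsection*{Lower bounds}

For every fixed $\lambda$, deciding whether $\Reg_1(G)=0$ is
\coNP-hard~\cite[Theorem~5]{hpr16}. It remains to treat positive thresholds.

With a fixed $\lambda$, it is difficult to hide a prize at the end of a gadget:
an alternative play that enters the gadget earlier than Eve gains exponentially
more from it. We avoid this by spreading the reward along the whole alternative
play. The reduction then only asks whether some play collects every reward while
Eve collects none, and that question does not depend on $\lambda$.

\begin{proposition}\label{pro:hard}
Fix $\lambda\in(0,1)$ and put $R=\lambda/(1-\lambda)$. From a quantified Boolean
formula $\Phi$ one can build in polynomial time an arena $G$, with $n$ vertices
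and weights in $\{0,1\}$, such that $\Reg_1(G)\le R-\lambda^n$ if $\Phi$ is true
and $\Reg_1(G)=R$ if $\Phi$ is false.
\end{proposition}
\begin{proof}
Let $\Phi=Q_1x_1\dots Q_kx_k\,(C_1\wedge\dots\wedge C_m)$. We may assume that
each clause is non-empty and mentions no variable twice.

The vertices are $v_I$, $a$, $c$, $\top$, $\bot$, a vertex $q_i$ for each
variable, a vertex $[\ell]$ for each literal, and an \emph{occurrence vertex}
$(\ell,j)$ for each $\ell\in C_j$. Write $q_{k+1}=\bot$. Eve owns $v_I$ and the
$q_i$ with $Q_i=\exists$. Adam owns the rest.

The edges of weight $0$ are $v_I\to a$, $v_I\to c$, $a\to q_1$, $c\to\bot$ and
$\bot\to\bot$, together with a \emph{literal path} for each literal $\ell$ over
$x_i$:
\[
q_i\to[\ell]\to(\ell,j_1)\to\dots\to(\ell,j_h)\to q_{i+1},
\]
where $j_1<\dots<j_h$ are the indices of the clauses containing $\ell$, if any.

The edges of weight $1$ are $a\to\top$ and $\top\to\top$, together with a
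\emph{clause path} for each clause $C_j$:
\[
c\to(\ell_1,j)\to\dots\to(\ell_h,j)\to\top,
\]
where $\ell_1,\dots,\ell_h$ are the literals of $C_j$ in the order of their
variables.

Each occurrence vertex has exactly two outgoing edges, one of each weight. The
only cycles are the loops on $\top$ and $\bot$, so every play reaches one of them
within $n-1$ steps. The first edge has weight $0$, so all plays have values in
$[0,R]$. Call a play \emph{null} if all its weights are $0$, and \emph{full} if
all its weights after the first are $1$. A play that is not null has value at
least $\lambda^n$. A full play has value $R$, and any other play has value at
most $R-\lambda^n$. A full play is either $v_I\,a\,\top^\omega$ or runs through
an entire clause path.

\emph{Suppose that $\Phi$ is true.} Eve moves to $a$. As long as only weights $0$
have been seen, she chooses literal paths by a winning strategy of the
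existential player. Fix a positional $\tau$. If her play is not null, she loses
at most $R-\lambda^n$ against the best response.

If her play is null, then $\tau(a)=q_1$, and the play follows one literal path
for each variable. These literals satisfy every clause. So every clause path
contains an occurrence vertex on her play, and there $\tau$ chooses the edge of
weight $0$. No full play is then consistent with $\tau$, and again she loses at
most $R-\lambda^n$.

\emph{Suppose that $\Phi$ is false}, and let $\sigma$ be any strategy of Eve. If
she moves to $c$, take $\tau(c)=\bot$ and $\tau(a)=\top$. Her play is null and
the alternative through $a$ is full.

If she moves to $a$, let Adam use only edges of weight $0$, and let him choose at
the universal vertices $q_i$ by a winning strategy of the universal player. The
resulting play is null. It repeats no vertex before $\bot$, so Adam's moves form
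a partial strategy $\kappa$. Some clause $C_j$ is falsified, and no vertex of its
clause path lies on the play. We can therefore complete $\kappa$ to a strategy
$\tau$ that follows this clause path from $c$. Against $\tau$, Eve obtains $0$
and could have obtained $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Propositions~\ref{pro:conp} and~\ref{pro:pspace}, and
\coNP-hardness was recalled above. For a fixed $r>0$, multiply all weights in
Proposition~\ref{pro:hard} by $r/(R-\lambda^n/2)$. This is a positive rational
with polynomially many bits. The regret becomes smaller than $r$ if $\Phi$ is
true, and larger than $r$ if $\Phi$ is false. Since the truth of such formulas is
\PSPACE-complete~\cite{sm73}, both the strict and the non-strict problem are
\PSPACE-hard.
\end{proof}

\appendix

\section{Missing Proofs From Section~\ref{sec:any}}\label{app:any}

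\subsection{Proof of Proposition~\ref{pro:memory}}

As in~\cite{hpr16}, for an edge $(u,v)$ leaving a vertex of Eve, let
\[
\cVal^u_{\lnot v}=\max\{w(u,v')+\lambda\cVal^{v'}: v'\in\Succ(u),\ v'\ne v\}.
\]
We define $g_i:V\to\mathbb{Q}\cup\{-\infty\}$ for $i=K,\dots,0$, starting from
$g_K(v)=\aVal^v$. For $i<K$, put
\[
h_i(u,v)=w(u,v)+\lambda g_{i+1}(v),\qquad
d_i(u,v)=\lambda^i\bigl(\cVal^u_{\lnot v}-h_i(u,v)\bigr),
\]
the latter for $u\in V_\exists$. Such an edge is \emph{allowed at time $i$} if
$d_i(u,v)\lhd r$. For $u\in V_\forall$, let $g_i(u)$ be the minimum of $h_i(u,v)$
over all edges. For $u\in V_\exists$, let it be the maximum over the allowed
edges, or $-\infty$ if there are none.

For fixed $\lambda$, the number $K$ is polynomial in the input size and the $g_i$
are computable in polynomial time. We show that $\Reg_\Sigma(G)\lhd r$ if and
only if $g_0(v_I)>-\infty$.

Suppose that $g_0(v_I)>-\infty$. Let Eve take maximizing allowed edges until time
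$K$, and then play optimally for $\aVal$. Along any resulting play
$\pi=v_0v_1\dots$, the numbers $g_i(v_i)$ with $i\le K$ are finite, and the
suffix from $v_i$ has value at least $g_i(v_i)$. An alternative play against the
same strategy of Adam can first leave $\pi$ only at a vertex $v_i$ of Eve. It
then gains at most $d_i(v_i,v_{i+1})$ if $i<K$, and at most $2M\lambda^K<r$
otherwise. These bounds range over a finite set of numbers that are $\lhd\,r$.
Hence $\Reg_\Sigma(G)\lhd r$.

Suppose that $g_0(v_I)=-\infty$, and fix a strategy $\sigma$ of Eve. Let Adam
minimize $h_i$ at each time $i<K$, and then play a positional strategy optimal
for $\aVal$. Call the resulting play $\pi=v_0v_1\dots$. By backward induction, if
all of Eve's moves at times $j,\dots,K-1$ are allowed, then the suffix from $v_j$
has value at most $g_j(v_j)$. This cannot hold for $j=0$. So there is a last time
$i<K$ at which her move is not allowed, and the suffix from $v_i$ has value at
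most $h_i(v_i,v_{i+1})$.

Now let $\tau$ use $K$ states to follow $v_0\dots v_K$, and one state for the
positional strategy just mentioned. As soon as the play leaves $v_0\dots v_K$,
let it enter one further state, where it plays a positional strategy optimal for
$\cVal$. Then $\tau\in\Sigma$, the play of $\sigma$ against $\tau$ is $\pi$, and
deviating at time $i$ gains at least $d_i(v_i,v_{i+1})$. This number belongs to a
finite set, independent of $\sigma$, of numbers that are not $\lhd\,r$. Hence
$\Reg_\Sigma(G)\lhd r$ fails. \qed

\section{Missing Proofs From Section~\ref{sec:pos}}

\subsection{Proof of Lemma~\ref{lem:safe}}\label{app:safe}

(i) Every $\kappa$-path is a $\mu$-path, and every completion of $\mu$ is a
completion of $\kappa$.

(ii) The first move from $z$ is Adam's. Eve observes his choice $z'$ and uses the
strategy witnessing that $z$ is $\kappa[z\mapsto z']$-winning.

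(iii) Let $\sigma$ witness that $v$ is $\kappa$-winning. Following $\sigma$ and
$\kappa$ from $v$, up to the first unexplored vertex if there is one, gives a
maximal $\kappa$-path $\rho$. For every completion $\tau$, the play of $\sigma$
against $\tau$ starts with $\rho$. By Lemma~\ref{lem:telescope}, all edges of
that play are $\tau$-tight. In particular those of $\rho$ are, and if $\rho$ is
finite then the continuation of $\sigma$ shows that its last vertex is
$\kappa$-winning. So $\rho$ is $\kappa$-safe.

A finite $\kappa$-safe path ends in a $\kappa$-winning vertex, so it can be
extended by such a $\rho$. Finally, every vertex on a $\kappa$-safe path is
$\kappa$-winning: Eve follows the rest of the path and then uses a witness for
its last vertex, if any. Hence all prefixes are $\kappa$-safe. \qed

\subsection{Proof of Lemma~\ref{lem:segments}}\label{app:segments}

Let $\sigma$ attain $\Reg_1(G)$. Consider a path $\rho$ of length $N$ from $v_I$
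that is consistent with $\sigma$ and with some positional strategy. Let $v$ be
its last vertex and $\kappa$ its knowledge. The positional strategies against
which $\sigma$ produces $\rho$ are exactly the completions of $\kappa$. Let $T$
be the set of those with $f(\tau)=F(\kappa)$.

Suppose that Eve continues after $\rho$ with a strategy $\sigma'$. Every
completion outside $T$ has $f(\tau)\le F(\kappa)-\delta$, and
$2M\lambda^N<\delta$. So her regret against the completions of $\kappa$ is
\[
\max_{\tau\supseteq\kappa}\bigl(f(\tau)-\Val(\rho)-\lambda^N\Val^v(\sigma',\tau)\bigr)
=F(\kappa)-\Val(\rho)-\lambda^N\min_{\tau\in T}\Val^v(\sigma',\tau).
\]
A best continuation is therefore one that maximizes the last minimum.

Consider the finite discounted-sum game on the pairs $(u,\mu)$ with
$\mu\supseteq\kappa$ and $F(\mu)=F(\kappa)$, with weights taken from $G$. Eve
moves as in $G$ and leaves $\mu$ unchanged. At $u\in\dom\mu$, Adam follows $\mu$.
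At an unexplored $u$, he moves to any $(u',\mu[u\mapsto u'])$ with
$F(\mu[u\mapsto u'])=F(\kappa)$. Such a move exists because $\mu$ has a
completion in $T$.

The plays of this game from $(v,\kappa)$ correspond exactly to the plays of $G$
from $v$ that are consistent with some $\tau\in T$. Indeed, along a play
consistent with $\tau\in T$ we always have $\kappa\subseteq\mu\subseteq\tau$, and
so $F(\mu)=F(\kappa)$. Conversely, along a play of the new game $\mu$ eventually
stabilizes, and its limit has a completion in $T$.

Hence $\min_{\tau\in T}\Val^v(\sigma',\tau)$ is the worst-case value of $\sigma'$
in the new game. It is maximized by a strategy that depends only on the current
pair $(u,\mu)$. Extend this strategy to the remaining pairs of a vertex and a
partial strategy, choosing an arbitrary successor for each, and let it replace
$\sigma$ after $\rho$. Doing so for every $\rho$ does not increase the regret.

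Under the modified strategy, suppose that a segment contains $n$ edges after time
$N$. Then it repeats a vertex after time $N$ with unchanged knowledge. From there
both players repeat their moves forever, so the segment is infinite. Every finite
segment therefore has length at most $N+n=L$. \qed

\end{document}
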